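\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\CS}{C_{\mathrm S}}
\newcommand{\VS}{V_{\mathrm S}}
\newcommand{\Ser}{S_{\mathrm{er}}}
\newcommand{\avg}{\mathrm{avg}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{Semi-Deterministic Wiretap Channels:\\ A Short Proof of the Second-Order Secrecy Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang, Schaefer, and Poor determined the second-order secrecy rate of semi-deterministic wiretap channels under both average and maximum constraints on error and leakage. This paper gives a short proof of their theorem, with the same remainder $O((\log n)/n)$. Achievability follows from one random binning and a lower-tail Chernoff bound. In the converse, the eavesdropper uses the union of two lists, the second of which is supplied by linear programming duality. The proof needs no constant-composition codes and no local analysis of the information function. It also removes the assumption that the optimal input distribution is unique.
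\end{abstract}

\section{Introduction}

The secrecy capacity $\CS$ of a wiretap channel~\cite{wyner,ck78} describes codes whose length tends to infinity. For codes of a given length $n$, the relevant quantity is the largest rate $R^*(n,\epsilon,\delta)$ compatible with error probability $\epsilon$ and total variation leakage $\delta$. Yang, Schaefer, and Poor~\cite{ysp} bounded this rate for general channels. They found its exact second-order term for semi-deterministic channels, where the legitimate receiver sees a function of the input. Their result~\cite[Th.~17]{ysp} is
\begin{equation}\label{eq:intro}
R^*(n,\epsilon,\delta)=\CS-\sqrt{\frac{\VS}{n}}\,Q^{-1}\Big(\frac{\delta}{1-\epsilon}\Big)+O\Big(\frac{\log n}{n}\Big),\qquad \epsilon+\delta<1 .
\end{equation}
Our purpose is to prove this theorem by a shorter and more elementary route.

\emph{Prior work:} The formula for $\CS$ in this setting is due to Grubb \emph{et al.}~\cite{grubb}. We know of two proofs of~\eqref{eq:intro}, both by Yang, Schaefer, and Poor. The conference version~\cite{ysp-isit} obtains achievability from a strong soft-covering lemma for constant-composition codes. The simpler argument of~\cite{ysp} partitions a constant-composition code, and combines a resolvability bound with Hoeffding's comparison for sampling without replacement and McDiarmid's inequality. Its converse reduces to $\epsilon=0$ by an $E_\gamma$ bound and leftover hashing. It then applies a hypothesis-testing bound to a mixture over all types, and optimizes over types along the lines of~\cite[Th.~48]{ppv}. This last kind of optimization goes back to Strassen~\cite{strassen} and rests on the quadratic decay of the information function near its maximizers. That property is delicate: Cao and Tomamichel~\cite{cao} found and closed gaps in its classical proofs. Later work treats privacy amplification for a fixed i.i.d.\ source~\cite{hayashi,bct} and achievable wiretap rates for a fixed input distribution~\cite{wilde}. The converse in~\eqref{eq:intro}, by contrast, must handle every input sequence.

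\subsubsection*{Contributions}
Two observations shorten the proof.
\begin{itemize}
\item \emph{A common lower bound suffices for secrecy.} We show that the eavesdropper's distributions for the different messages all dominate one measure of mass at least $1-\delta$. This requires only a lower-tail estimate. The property survives the deletion of messages, so we can bin an i.i.d.\ source and discard the heavy bins.
\item \emph{Two lists suffice for the converse.} With the optimal posterior $q(y|z)$ held fixed, the mean and variance of the eavesdropper's score are linear in the empirical distribution of the input. The optimal inputs are also described by linear equations. The Lagrange multipliers of these equations give one perturbation of $q$, and $q$ together with this perturbation handles all input sequences. This replaces the mixture over types and the quadratic decay property.
\end{itemize}
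No result of~\cite{ysp} is assumed, and no coding theorem is used. The outside facts we need are the three textbook theorems stated in Section~\ref{sec:tools}.

Several ingredients are borrowed. Random binning with a Chernoff bound and a union bound over the eavesdropper's observations comes from Ahlswede and Csisz\'ar~\cite{ac}; see also~\cite[Ch.~17]{ckbook}. Spending the error budget on a transmission independent of the message is the idea of~\cite[Th.~10]{ysp}. Our list test is the test in the proof of~\cite[Th.~15]{ysp}, stated for arbitrary lists. Perturbations of order $n^{-1/2}$ of optimal distributions appear in the channel coding analyses of Tomamichel and Tan~\cite{tt} and Moulin~\cite{moulin}. We have not seen the reduction to two lists elsewhere.

\subsubsection*{Notation}
Alphabets are finite and logarithms are natural. The simplex of distributions on $\cX$ is $\cP(\cX)$. The total variation distance is
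\[
d(P,P')=\max_{\mathcal E}\big(P[\mathcal E]-P'[\mathcal E]\big)=1-\sum_a\min\{P(a),P'(a)\}.
\]
The standard normal density and distribution function are $\varphi$ and $\Phi$, and $Q=1-\Phi$. Given an input distribution $P$, the symbols $\E_P$, $P_{YZ}$, $P_Z$, and so on refer to the joint law that it induces through the channel.

\section{Definitions and Preliminaries}

A semi-deterministic wiretap channel consists of a surjection $f:\cX\to\cY$ and a channel $P_{Z|X}$. On input $X$, the legitimate receiver sees $Y=f(X)$ and the eavesdropper sees $Z$. The channel is used $n$ times without memory.

\subsection{Secrecy Metrics}

Let $W\in\{1,\dots,M\}$ be the message, let $U$ be uniform on $\{1,\dots,M\}$, and put $\bar P_Z=\frac1M\sum_m P_{Z|W=m}$. The average and maximum metrics of~\cite{ysp} are
\[
S(W|Z)=d(P_{WZ},P_UP_Z),\qquad S_{\max}(W|Z)=\max_m d(P_{Z|W=m},\bar P_Z).
\]
It is easier to construct codes for the stronger metric
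\[
\Ser(W|Z)=1-\sum_z\min_m P_{Z|W}(z|m).
\]
The sum is the Doeblin coefficient of $P_{Z|W}$; see~\cite{makur}, and~\cite{ggk} for its use in key agreement. Each $P_{Z|W=m}$ dominates the pointwise minimum, and so does $\bar P_Z$. Therefore
\begin{equation}\label{eq:order}
S_{\max}(W|Z)\le \Ser(W|Z).
\end{equation}

\subsection{Secrecy Codes}

A code consists of a message $W$, a randomized encoder $P_{X|W}$, and a decoder $g:\cY\to\{1,\dots,M\}$.
\begin{itemize}
\item It is an $(M,\epsilon,\delta)_{\avg}$ code if $\PP[g(Y)\ne W]\le\epsilon$ and $S(W|Z)\le\delta$. As in~\cite{ysp}, $W$ need not be uniform.
\item It is an $(M,\epsilon,\delta)_{\max}$ code if $\PP[g(Y)\ne m\mid W=m]\le\epsilon$ for all $m$ and $S_{\max}(W|Z)\le\delta$.
\end{itemize}
For $i\in\{\avg,\max\}$, let $R_i^*(n,\epsilon,\delta)$ be the largest value of $\frac1n\log M$ among codes of the corresponding kind for $n$ channel uses. Taking $W$ uniform shows that $R^*_{\max}\le R^*_{\avg}$.

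\subsection{Standard Tools}\label{sec:tools}

\emph{Minimax theorem}~\cite{sion}. Let $\mathcal A,\mathcal B$ be nonempty convex subsets of Euclidean spaces, with $\mathcal A$ compact. If $F:\mathcal A\times\mathcal B\to\mathbb R$ is continuous, concave in its first argument, and convex in its second, then $\max_a\inf_bF(a,b)=\inf_b\max_aF(a,b)$.

\emph{Linear programming duality}~\cite[Ch.~7]{schrijver}. Let $\ell,\ell_1,\dots,\ell_J$ be affine functions on $\cP(\cX)$. Suppose that the set $\{P:\ell_1(P)=\dots=\ell_J(P)=0\}$ is nonempty and that $\ell\le0$ on it. Then there are real numbers $\lambda_j$ such that $\ell\le\sum_j\lambda_j\ell_j$ on all of $\cP(\cX)$.

\emph{Berry--Esseen theorem}~\cite[Sec.~XVI.5]{feller}. If $T=\sum_i\xi_i$ has independent summands and standard deviation $\sigma>0$, then for every real $r$,
\[
\big|\PP[T\le \E T+r\sigma]-\Phi(r)\big|\le 6\sigma^{-3}\sum_i\E|\xi_i-\E\xi_i|^3 .
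\]

\section{Bounds on the Secrecy Rate}

The results of this section concern one use of an arbitrary semi-deterministic channel. They will be applied to the $n$-fold product.

\subsection{Privacy Amplification}

\begin{lemma}\label{lem:bins}
Let $(Y,Z)$ have distribution $P_{YZ}$. Fix $K>0$, $\eta>0$, and a positive integer $N$, and put $\alpha=\PP[P_{Y|Z}(Y|Z)>1/K]$. Suppose that
\begin{equation}\label{eq:cond}
\alpha+\eta<1\qquad\text{and}\qquad \log(N|\cZ|)<\frac{\eta^2K}{2N}.
\end{equation}
Then there are $M\ge\eta N$ disjoint sets $\cD_1,\dots,\cD_M\subset\cY$, each of positive probability, such that
\begin{equation}\label{eq:floor}
\sum_z\min_m\PP[Z=z\mid Y\in\cD_m]\ge1-\alpha-2\eta .
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:bins}.
\end{IEEEproof}

\subsection{Achievability Bound}

\begin{thm}\label{thm:ach}
Let $P$ be an input distribution, and suppose that $P_{YZ},K,\eta,N$ satisfy~\eqref{eq:cond}. For every $\epsilon\in[0,1]$, there is a code with $M\ge\eta N$ messages, maximum error probability at most $\epsilon$, and
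\[
S_{\max}(W|Z)\le\Ser(W|Z)\le(1-\epsilon)(\alpha+2\eta).
\]
\end{thm}
\begin{IEEEproof}
Take the sets of Lemma~\ref{lem:bins} as decoding regions, and fix an input $x_0$. To send $m$, the encoder transmits $x_0$ with probability $\epsilon$. Otherwise it draws $X$ from $P$ conditioned on $f(X)\in\cD_m$, and decoding is then correct. The eavesdropper's distribution is
\[
P_{Z|W}(z|m)=(1-\epsilon)\,\PP[Z=z\mid Y\in\cD_m]+\epsilon P_{Z|X}(z|x_0).
\]
Minimize over $m$, sum over $z$, and apply~\eqref{eq:floor} and~\eqref{eq:order}.
\end{IEEEproof}

\subsection{Converse Bound}

\begin{thm}\label{thm:conv}
For each $z$, let $\cL(z)\subset\cY$ be a list of at most $L$ elements. Suppose that $\PP[f(x)\in\cL(Z)\mid X=x]\ge p$ for every $x$. Then every $(M,\epsilon,\delta)_{\avg}$ code satisfies
\[
\delta\ge(1-\epsilon)p-L/M .
\]
\end{thm}
\begin{IEEEproof}
Let $\mathcal E=\{(m,z):m\in g(\cL(z))\}$. Under $P_UP_Z$, this event has probability at most $L/M$. Correct decoding is determined by $(W,X)$, and $Z$ depends on $(W,X)$ only through $X$. Conditioning on $(W,X)$ therefore gives
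\[
P_{WZ}[\mathcal E]\ge\PP\big[g(f(X))=W,\ f(X)\in\cL(Z)\big]\ge(1-\epsilon)p .
\]
The two probabilities of $\mathcal E$ differ by at most $\delta$.
\end{IEEEproof}

\section{Second-Order Secrecy Rate}

Let $\CS=\max_PH(Y|Z)$, and let $\Pi$ be the set of maximizers. For $P\in\Pi$, define as in~\cite{ysp}
\[
V(P)=\E_P\bigg[\Var\Big(\log\frac{P_{Z|Y}(Z|Y)}{P_Z(Z)}\,\Big|\,Y\Big)\bigg].
\]
For $\epsilon\ge0$ and $\delta>0$ with $\epsilon+\delta<1$, put
\[
t=\Phi^{-1}\Big(\frac{\delta}{1-\epsilon}\Big)=-Q^{-1}\Big(\frac{\delta}{1-\epsilon}\Big),\qquad
\VS=\begin{cases}\min_{P\in\Pi}V(P),&t<0,\\ \max_{P\in\Pi}V(P),&t\ge0.\end{cases}
\]
These extrema are attained, because Lemma~\ref{lem:q} below shows that $\Pi$ is a polytope on which $V$ is linear. If $\Pi=\{P^*\}$, as assumed in~\cite{ysp}, then $\VS=V(P^*)$.

\begin{thm}\label{thm:main}
Consider a semi-deterministic discrete memoryless wiretap channel. If $\epsilon\ge0$, $\delta>0$, $\epsilon+\delta<1$, and $\VS>0$, then
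\begin{equation}\label{eq:main}
R_i^*(n,\epsilon,\delta)=\CS-\sqrt{\frac{\VS}{n}}\,Q^{-1}\Big(\frac{\delta}{1-\epsilon}\Big)+O\Big(\frac{\log n}{n}\Big),\qquad i\in\{\avg,\max\}.
\end{equation}
If $\epsilon,\delta\in[0,1]$ and $\epsilon+\delta\ge1$, then $R^*_{\avg}(n,\epsilon,\delta)\ge R^*_{\max}(n,\epsilon,\delta)\ge\log|\cY|$.\footnote{The last bound is printed as $|\cY|$ in the arXiv version of~\cite{ysp}. The proof there constructs $|\cY|^n$ codewords, so $\log|\cY|$ is meant.}
\end{thm}

\subsection{Auxiliary Results}

The first lemma records the optimality conditions for $\CS$.

\begin{lemma}\label{lem:q}
There is a conditional distribution $q(y|z)$ such that $h(y,z)=-\log q(y|z)$ is finite on every pair $(y,z)$ that the channel can produce, and such that the linear functions
\[
\mu(P)=\E_P[h(Y,Z)],\qquad v(P)=\sum_xP(x)\,\Var\big(h(Y,Z)\mid X=x\big)
\]
have the following properties.
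\begin{enumerate}
\item $\mu(P)\le\CS$ for every $P\in\cP(\cX)$.
\item $P\in\Pi$ if and only if $\mu(P)=\CS$ and $P_{YZ}(y,z)=q(y|z)P_Z(z)$ for all $y,z$.
\item If $P\in\Pi$, then $V(P)=v(P)=\Var_P\big(h(Y,Z)\big)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:q}.
\end{IEEEproof}

We shall see that, for an input sequence with empirical distribution $P$, the relevant quantile of $\sum_ih(Y_i,Z_i)$ is $n\mu(P)+t\sqrt{nv(P)}+O(1)$. This can exceed the target $n\CS+t\sqrt{n\VS}$ by a multiple of $\sqrt n$. The next lemma, which is the key step, shows that one correction $u$ compensates for all such $P$.

\begin{lemma}\label{lem:lp}
Assume $\VS>0$. There are a real number $\beta$ and a function $u:\cY\times\cZ\to\mathbb R$ with
\begin{equation}\label{eq:centered}
\sum_yq(y|z)u(y,z)=0\qquad\text{for all }z
\end{equation}
such that every $P\in\cP(\cX)$ satisfies, for at least one $k\in\{0,1\}$,
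\begin{equation}\label{eq:alt}
t\sqrt{v(P)}\le t\sqrt{\VS}+k\Big(\beta\big(\CS-\mu(P)\big)+\E_P[u(Y,Z)]\Big).
\end{equation}
\end{lemma}
\begin{IEEEproof}
The affine function $\ell(P)=t\,(v(P)-\VS)/\sqrt{\VS}$ is nonpositive on $\Pi$, by the definition of $\VS$ and part~3 of Lemma~\ref{lem:q}. Part~2 describes $\Pi$ by affine equations. Duality therefore gives multipliers $\beta$ and $a(y,z)$ such that, for all $P$,
\begin{align*}
\ell(P)&\le\beta\big(\CS-\mu(P)\big)+\sum_{y,z}a(y,z)\big(P_{YZ}(y,z)-q(y|z)P_Z(z)\big)\\
&=\beta\big(\CS-\mu(P)\big)+\E_P[u(Y,Z)].
\end{align*}
Here $u(y,z)=a(y,z)-\sum_{y'}q(y'|z)a(y',z)$, which satisfies~\eqref{eq:centered}. Finally,
\[
t\sqrt{v(P)}-t\sqrt{\VS}=\frac{\sqrt{\VS}}{\sqrt{v(P)}+\sqrt{\VS}}\,\ell(P)\le\max\{0,\ell(P)\}.
\]
Take $k=0$ if $\ell(P)\le0$, and $k=1$ otherwise.
\end{IEEEproof}

The last lemma is a form of the normal approximation that allows the variance to be small or zero.

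\begin{lemma}\label{lem:clt}
For every $b>0$ and $t\in\mathbb R$, there are $c$ and $n_0$ with the following property. If $n\ge n_0$ and $T$ is a sum of $n$ independent random variables in $[-b,b]$, and $\sigma$ is the standard deviation of $T$, then
\begin{align}
\PP[T\le\E T+t\sigma-c]&\le\Phi(t)-2/\sqrt n,\label{eq:low}\\
\PP[T\le\E T+t\sigma+c]&\ge\Phi(t)+2/\sqrt n.\label{eq:high}
\end{align}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:clt}.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose first that $\epsilon+\delta<1$. Write $\Gamma_n=n\CS+t\sqrt{n\VS}$, and recall that $(1-\epsilon)\Phi(t)=\delta$. Let $c$ be the constant of Lemma~\ref{lem:clt} for $b=1+\max h$, where the maximum is over the pairs that the channel can produce. Throughout, $n$ is sufficiently large.

\subsubsection*{Achievability}
Choose $P^*\in\Pi$ with $V(P^*)=\VS$, and let the inputs be i.i.d.\ with law $P^*$. By Lemma~\ref{lem:q},
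\[
-\log P_{Y^n|Z^n}(Y^n|Z^n)=\sum_{i=1}^nh(Y_i,Z_i),
\]
and this sum has mean $n\CS$ and variance $n\VS$. In particular $\CS>0$, because $h\ge0$ and $\VS>0$. Apply Theorem~\ref{thm:ach} to the product channel with
\[
K=e^{\Gamma_n-c},\qquad\eta=n^{-1/2},\qquad N=\lfloor K/n^3\rfloor .
\]
By~\eqref{eq:low}, $\alpha+2\eta\le\Phi(t)<1$. Moreover $\eta^2K/(2N)\ge n^2/2$, whereas $\log(N|\cZ|^n)=O(n)$. Hence~\eqref{eq:cond} holds, and we obtain an $(M,\epsilon,\delta)_{\max}$ code with $M\ge\eta N$. Thus
\begin{equation}\label{eq:lower}
nR^*_{\max}(n,\epsilon,\delta)\ge\Gamma_n-\tfrac72\log n-O(1).
\end{equation}

\subsubsection*{Converse}
Take $\beta$ and $u$ from Lemma~\ref{lem:lp}, put $B=\max|u|$, and let $\sqrt n\ge\max\{B,\beta\}$. Define two scores and a list by
\begin{gather*}
s_k(y^n,z^n)=\sum_{i=1}^n\Big(h(y_i,z_i)-\frac{k}{\sqrt n}\,u(y_i,z_i)\Big),\qquad k\in\{0,1\},\\
\cL(z^n)=\Big\{y^n:\min_ks_k(y^n,z^n)\le\gamma\Big\},\qquad\gamma=\Gamma_n+|t|B+c .
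\end{gather*}

We first bound the size of the list. By~\eqref{eq:centered} and the inequality $e^a\le1+a+a^2$ for $|a|\le1$,
\[
\sum_{y^n}e^{-s_k(y^n,z^n)}=\prod_{i=1}^n\sum_yq(y|z_i)\,e^{k u(y,z_i)/\sqrt n}\le\Big(1+\frac{B^2}{n}\Big)^n\le e^{B^2}.
\]
Consequently $|\cL(z^n)|\le L:=2e^{\gamma+B^2}$.

Next, fix any input $x^n$, let $y_i=f(x_i)$, and let $P$ be the empirical distribution of $x^n$. Choose $k$ so that~\eqref{eq:alt} holds. Given $X^n=x^n$, the score $T=s_k(y^n,Z^n)$ is a sum of $n$ independent variables in $[-b,b]$, and
\[
\E T=n\mu(P)-k\sqrt n\,\E_P[u(Y,Z)].
\]
The sum of its $h$ terms has variance $nv(P)$, and the sum of its $u$ terms has variance at most $B^2$. By the triangle inequality in $L^2$, the standard deviation $\sigma$ of $T$ is within $B$ of $\sqrt{nv(P)}$. Hence
\begin{align*}
\E T+t\sigma&\le n\mu(P)-k\sqrt n\,\E_P[u(Y,Z)]+t\sqrt{nv(P)}+|t|B\\
&\le\Gamma_n-(n-k\beta\sqrt n)\big(\CS-\mu(P)\big)+|t|B\\
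&\le\gamma-c .
\end{align*}
The second line uses~\eqref{eq:alt}, and the third uses $\mu(P)\le\CS$ and $\beta\le\sqrt n$. By~\eqref{eq:high}, every $x^n$ therefore satisfies
\[
\PP[y^n\in\cL(Z^n)\mid X^n=x^n]\ge\Phi(t)+2/\sqrt n .
\]
Theorem~\ref{thm:conv} now gives $L/M\ge2(1-\epsilon)/\sqrt n$ for every $(M,\epsilon,\delta)_{\avg}$ code. Thus
\begin{equation}\label{eq:upper}
nR^*_{\avg}(n,\epsilon,\delta)\le\Gamma_n+\tfrac12\log n+O(1).
\end{equation}
Since $R^*_{\max}\le R^*_{\avg}$, the bounds~\eqref{eq:lower} and~\eqref{eq:upper} prove~\eqref{eq:main}.

\subsubsection*{The case $\epsilon+\delta\ge1$}
Use the elements of $\cY^n$ as messages. Send a preimage of the message with probability $1-\epsilon$, and a fixed input with probability $\epsilon$. The maximum error probability is at most $\epsilon$, and $S_{\max}\le\Ser\le1-\epsilon\le\delta$. \hfill\IEEEQED

\begin{rem}
The codes behind~\eqref{eq:lower} satisfy $\Ser\le\delta$. The distinguishing security metric $\max_{m,m'}d(P_{Z|W=m},P_{Z|W=m'})$ of~\cite{btv} lies between $S_{\max}$ and $\Ser$. Hence~\eqref{eq:main} holds with the same $\delta$ when $S_{\max}$ is replaced by this metric or by $\Ser$. The comparison of metrics in~\cite[Th.~1]{ysp} loses a factor of two in $\delta$, which would change the second-order term.
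\end{rem}

\begin{rem}
Like~\cite[Th.~17]{ysp}, Theorem~\ref{thm:main} is stated for finite alphabets. We do not treat the extension to continuous $\cZ$ mentioned in a remark there, nor the separate results of~\cite{ysp} on general, Gaussian, and binary symmetric channels.
\end{rem}

\section{Conclusion}

The second-order secrecy rate of a semi-deterministic wiretap channel follows from a one-sided binning estimate and a list test. Linear programming duality reduces the optimization over input sequences to a choice between two lists, and it does so whether or not the optimal input distribution is unique. The argument places the third-order term of $\log M$ between $-\frac72\log n$ and $\frac12\log n$, up to constants. We have not tried to narrow this range.

\appendices

\section{Proof of Lemma~\ref{lem:bins}}\label{app:bins}

We may assume that $P_Z(z)>0$ for all $z$. Put
\[
w_z(y)=P_{Y|Z}(y|z)\,\mathbf 1\{P_{Y|Z}(y|z)\le1/K\},\qquad w_z(\cD)=\sum_{y\in\cD}w_z(y),\qquad p_z=w_z(\cY).
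\]
Then $\sum_zP_Z(z)p_z=1-\alpha$ and $\sum_yw_z(y)^2\le1/K$.

Place each $y$ independently and uniformly in one of $N$ bins. Fix a bin $\cD$ and a value $z$. The following is the usual lower-tail estimate for nonnegative summands~\cite{maurer}. For $\lambda>0$, the inequalities $1-a\le e^{-a}\le1-a+a^2/2$, valid for $a\ge0$, give
\[
\E\,e^{-\lambda w_z(\cD)}=\prod_y\Big(1-\frac{1-e^{-\lambda w_z(y)}}{N}\Big)\le\exp\Big(-\frac{\lambda p_z}{N}+\frac{\lambda^2}{2KN}\Big).
\]
Markov's inequality with $\lambda=\eta K$ yields
\[
\PP\Big[w_z(\cD)\le\frac{p_z-\eta}{N}\Big]\le\exp\Big(-\frac{\eta^2K}{2N}\Big).
\]
By~\eqref{eq:cond} and a union bound over the $N|\cZ|$ pairs $(\cD,z)$, some binning avoids all these events. Fix such a binning. Then, for every bin $\cD$ and every $z$,
\begin{equation}\label{eq:bin}
\PP[Y\in\cD,\,Z=z]\ge P_Z(z)\,\frac{p_z-\eta}{N}.
\end{equation}
Summing over $z$ shows that every bin has probability at least $(1-\alpha-\eta)/N>0$.

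At most $(1-\eta)N$ bins have probability greater than $1/((1-\eta)N)$. Discard them, and call the others $\cD_1,\dots,\cD_M$, so that $M\ge\eta N$. For these bins,~\eqref{eq:bin} gives
\[
\PP[Z=z\mid Y\in\cD_m]\ge(1-\eta)P_Z(z)(p_z-\eta).
\]
The right side does not depend on $m$, and its sum over $z$ is $(1-\eta)(1-\alpha-\eta)\ge1-\alpha-2\eta$. \hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:q}}\label{app:q}

For a strictly positive conditional distribution $r(y|z)$, let
\begin{equation}\label{eq:F}
F(P,r)=\E_P[-\log r(Y|Z)]=H(Y|Z)+D(P_{YZ}\,\|\,rP_Z),
\end{equation}
where $D$ is relative entropy. This function is linear in $P$ and convex in $r$, and $\inf_rF(P,r)=H(Y|Z)$. By the minimax theorem, there is a sequence $r_j$ with $\max_PF(P,r_j)\to\CS$. Pass to a convergent subsequence, and call its limit $q$.

The terms $-P_{Z|X}(z|x)\log r_j(f(x)|z)$ are nonnegative, and their sum over $z$ is bounded in $j$. Hence $q(f(x)|z)>0$ whenever $P_{Z|X}(z|x)>0$. It follows that $\mu(P)=\lim_jF(P,r_j)\le\CS$, which is part~1.

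The identity~\eqref{eq:F} also holds for $q$, so $H(Y|Z)=\mu(P)-D(P_{YZ}\|qP_Z)$. By part~1, this equals $\CS$ exactly when $\mu(P)=\CS$ and the relative entropy vanishes. This is part~2.

For part~3, let $P\in\Pi$ and write $h=h(Y,Z)$. Part~1, applied to point masses, gives $\E[h|X]\le\CS$. Since $\E h=\CS$, we have $\E[h|X]=\CS$ almost surely. As $Y$ is a function of $X$, also $\E[h|Y]=\CS$. Therefore
\[
v(P)=\E[(h-\CS)^2]=\E[\Var(h|Y)].
\]
The middle expression is $\Var_P(h)$. The last is $V(P)$, because part~2 gives
\[
\log\frac{P_{Z|Y}(Z|Y)}{P_Z(Z)}=-h-\log P_Y(Y)
\]
almost surely. \hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:clt}}\label{app:clt}

Choose $\rho>|t|+1$ so large that
\[
(\rho-|t|)^{-2}<\min\{\Phi(t),1-\Phi(t)\}\qquad\text{and}\qquad\rho\,\varphi(|t|+1)\ge14b,
\]
and put $c=\rho^2$.

Suppose that $\sigma\le\rho$. The thresholds in~\eqref{eq:low} and~\eqref{eq:high} lie on opposite sides of $\E T$, each at distance at least $\rho(\rho-|t|)$. By Chebyshev's inequality, the first probability is at most $(\rho-|t|)^{-2}$ and the second is at least $1-(\rho-|t|)^{-2}$. Both claims follow once $n$ exceeds a constant depending only on $t$ and $\rho$.

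Suppose that $\sigma>\rho$. The centered summands are bounded by $2b$, so the Berry--Esseen error is at most $12b/\sigma$. Since $\rho/\sigma\le\min\{1,c/\sigma\}$,
\[
|\Phi(t\pm c/\sigma)-\Phi(t)|\ge\frac{\rho}{\sigma}\,\varphi(|t|+1)\ge\frac{14b}{\sigma}.
\]
The remaining margin $2b/\sigma$ is at least $2/\sqrt n$, because $\sigma\le b\sqrt n$. \hfill\IEEEQED

\end{document}
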